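\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\calr}{\mathcal R}
\newcommand{\caln}{\mathcal N}
\newcommand{\call}{\mathcal L}
\newcommand{\calu}{\mathcal U}
\newcommand{\torsion}{\rho^{(2)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}

\title[$L^2$-torsion and uniform measure equivalence]{$L^2$-torsion, a determinant identity, and uniform measure equivalence}
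\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of L\"uck, Sauer and Wegner that uniformly measure equivalent groups have proportional $L^2$-torsion if one of them satisfies the measure-theoretic determinant conjecture. The difference of the two rescaled torsions is the logarithm of the determinant of an explicit integral matrix, and so is its negative.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Gaboriau~\cite{Gab}, a measure equivalence of groups rescales all $L^2$-Betti numbers by its index. When these numbers vanish, the next invariant to consider is the $L^2$-torsion $\torsion$, and it is conjectured to obey the same law; see \cite[Conjecture~1.2]{LSW} and \cite[Conjecture~10.2]{KKL}. L\"uck, Sauer and Wegner~\cite{LSW}, following a preprint of Wegner~\cite{Weg}, proved this under two additional hypotheses. The aim of this note is a simpler proof of their theorem.

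The first hypothesis is Shalom's uniform version~\cite{Sha} of Gromov's measure equivalence~\cite[0.5.E]{Gro}.

\begin{definition}\label{def:ume}
A \emph{coupling} of countable groups $G$ and $H$ is a non-zero standard measure space $(\Omega,\mu)$ with a measure-preserving action of $G\times H$, together with a $G$-fundamental domain $X$ and an $H$-fundamental domain $Y$ of finite measure. Its \emph{index} is $\mu(X)/\mu(Y)$. It is \emph{uniform} if, up to null sets, each $gY$ with $g\in G$ is covered by finitely many $H$-translates of $Y$, and each $hX$ with $h\in H$ is covered by finitely many $G$-translates of $X$.
\end{definition}

The second hypothesis concerns integral matrices. Let $\calr$ be a countable Borel equivalence relation on a standard space $S$ with a finite invariant measure $\nu$. A \emph{matrix on $\calr$} is a Borel function $t$ on $\calr$, viewed as an $O\times O$-matrix on each class $O$. We write $t(s)=\sum_{s'}t(s',s)\,s'$ for its column at $s\in S$. The integral matrices whose rows and columns have uniformly bounded $\ell^1$-norms form the ring $\Z\calr$. It lies in the von Neumann algebra $\caln(\calr)$ of all matrices whose operator norms on the spaces $\ell^2(O)$ are essentially bounded. This algebra has the finite trace $\tr(t)=\int_S t(s,s)\,d\nu(s)$~\cite{FM}, and hence a Fuglede--Kadison determinant (Section~\ref{sub:det}).

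\begin{definition}
A countable group $G$ satisfies the \emph{determinant conjecture} if every finite matrix over $\Z G$ has determinant at least $1$. It satisfies the \emph{measure-theoretic determinant conjecture} (MDC) if the same holds over $\Z\calr$ whenever $\calr$ is the orbit relation of an essentially free, measure-preserving action of $G$ on a standard probability space.
\end{definition}

Amenable groups satisfy MDC~\cite[Theorem~1.8]{LSW}. For general groups it should be regarded as a real assumption, since a counterexample to the determinant conjecture has been announced~\cite{OAI}.

\begin{theorem}[{\cite[Theorem~1.10]{LSW}}]\label{thm:main}
Suppose that $G$ and $H$ have finite CW-complexes as classifying spaces and admit a uniform coupling of index $c$. If $G$ satisfies MDC and its $L^2$-Betti numbers are all zero, then $H$ satisfies the determinant conjecture, its $L^2$-Betti numbers are all zero, and
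\[
\torsion(G)=c\cdot\torsion(H).
\]
\end{theorem}

The proof in \cite{LSW,Weg}, the only one known to us, identifies corners of two crossed product rings. It uses flatness and Morita theory to obtain based projective resolutions over these corners, and it transfers determinants and MDC to that setting. The torsion of a mapping cone is then evaluated twice, by a sum formula and by a chain contraction. The claim about Betti numbers is taken from Gaboriau's theorem.

We place the two cellular chain complexes $C$ and $D$ over one equivalence relation. Let $d$ be the differential of $C\oplus D$. Filling cycles gives a chain map $f$ that exchanges $C$ and $D$, and a homotopy $k$ from $f^2$ to the identity. One multiplication of $2\times2$-matrices shows that
\begin{equation}\label{eq:key}
\ln\det\bigl(d+f+k\colon C_{\even}\oplus D_{\odd}\to C_{\odd}\oplus D_{\even}\bigr)=\torsion(D)-\torsion(C).
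\end{equation}
The left side is non-negative by MDC, and exchanging $C$ and $D$ finishes the proof. Crossed products, Morita theory, the two formulas for the cone and Gaboriau's theorem are not needed.

The proof ends in Section~\ref{sec:proof}. Like the original one, it starts from the description of uniform measure equivalence in terms of orbit equivalence due to Furman and Sauer. Section~\ref{sec:general} is a supplement which shows that this input can be dropped as well.

Several ideas are borrowed. Comparing the two resolutions over a measured relation and then applying MDC is the plan of \cite{LSW,Weg}. For the corresponding use of the determinant conjecture, see \cite{Sch} and \cite[Chapter~13]{Luc}. Complexes over the classes of a relation, and cutting off unbounded homotopies, come from~\cite{Gab}. Formula~\eqref{eq:key} is a variant of the classical description of Whitehead torsion as ``differential plus contraction''; see \cite[\S15]{Coh} and~\cite{Ran}.

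\section{Background on determinants and orbit equivalence}

Null sets are discarded without comment.

\subsection{Determinants and torsion}\label{sub:det}
Let $\caln$ be a von Neumann algebra with a faithful normal finite trace, not necessarily normalized. For $x\in\caln$ let $m_x$ be the spectral measure of $|x|$ with respect to the trace, and put
\[
\ln\det x=\int_{(0,\infty)}\ln\lambda\;dm_x(\lambda)\in[-\infty,\infty).
\]
This number depends only on the moments $\tr((x^*x)^n)$, $n\ge1$. In particular $\det x^*=\det x$. Rescaling the trace rescales $\ln\det$ by the same factor.

We identify projections with their ranges and write $x\colon p\to q$ if $x=qxp$. Such an $x$ is a \emph{weak isomorphism} if its support is $p$ and its range projection is $q$. Support and range projection always have the same trace $\rk x$. Consequently, if $y\colon q\to q'$ and $yx\colon p\to q'$ are weak isomorphisms, then so is $x\colon p\to q$. We use two standard rules.
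\begin{itemize}
\item[(D1)] A composite of weak isomorphisms is a weak isomorphism, and $\det(yx)=\det y\cdot\det x$.
\item[(D2)] A block triangular matrix whose diagonal blocks are weak isomorphisms is a weak isomorphism, and its determinant is the product of theirs.
\end{itemize}
See \cite[Theorem~3.14]{Luc} for group von Neumann algebras. In general, polar decomposition reduces the rules to \cite[Propositions~2.5 and~2.24]{HS}.

Consider a finite chain complex $C$ of projections with differentials $d_n\colon C_n\to C_{n-1}$. Its $n$-th $L^2$-Betti number is the trace of $\ker d_n\ominus\overline{\im d_{n+1}}$. If all these numbers vanish, $C$ is \emph{weakly acyclic}. If moreover all $\det d_n$ are positive, its torsion is
\[
\torsion(C)=\sum_n(-1)^n\ln\det d_{n+1}.
\]
The invariants of a group $G$ are those of the complex of $\ell^2$-chains of the universal cover $EG$ of a finite model $BG$, taken with the von Neumann trace of $G$.

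\subsection{One relation for two groups}

\begin{definition}\label{def:link}
A \emph{link of index $c$} between $G$ and $H$ consists of a standard finite measure space $(Z,\nu)$, a partition $Z=Z_G\sqcup Z_H$ with $\nu(Z_H)=c\,\nu(Z_G)>0$, a measure-preserving countable Borel equivalence relation $\calr$ on $Z$, and a Borel map $a\colon Z\to Z$, subject to the following conditions.
\begin{enumerate}
\item The restrictions of $\calr$ to $Z_G$ and $Z_H$ are the orbit relations of free actions of $G$ and $H$. We let $\Gamma=G\times H$ act on $Z$ through its two projections.
\item The map $a$ sends $Z_G$ to $Z_H$ and $Z_H$ to $Z_G$, and $a(z)$ is equivalent to $z$.
\item For each $\gamma\in\Gamma$ there is a finite $F\subset\Gamma$ with $a(\gamma z)\in Fa(z)$ for all $z$.
\end{enumerate}
The link is \emph{cobounded} if there is a finite $F\subset\Gamma$ with $a^2(z)\in Fz$ for all $z$.
\end{definition}

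In a cobounded link the fibres of $a$ have bounded size, because $a^{-1}(w)\subset F^{-1}a(w)$.

We recall the theorem of Furman \cite[Theorem~3.3]{Fur} in Sauer's uniform version \cite[Theorem~2.33]{Sau}. If $G$ and $H$ have a uniform coupling of index $c$, then they have free measure-preserving actions on standard probability spaces $(Z_G,\mu_G)$ and $(Z_H,\mu_H)$ with the following properties. There are subsets $U_G$ and $U_H$ with $\mu_G(U_G)=c\,\mu_H(U_H)$, finitely many translates of which cover $Z_G$ and $Z_H$. There is an isomorphism $\varphi\colon U_G\to U_H$ of the restricted orbit relations that preserves the normalized measures. For each $g\in G$, only finitely many $h\in H$ occur in equations $\varphi(gz)=h\varphi(z)$, and the same holds for $\varphi^{-1}$.

These data give a cobounded link of index $c$. Rescale the measures so that $U_G$ and $U_H$ have mass $1$, and let $\calr$ be generated by $\varphi$ and the two actions. The map $a$ first moves a point into $U_G$ or $U_H$ by the first suitable element of a fixed finite list, and then applies $\varphi$ or $\varphi^{-1}$.

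\section{Integral matrices on the space of cells}\label{sec:cells}

Fix a link and finite models $BG$ and $BH$, with sets of cells $I$ and $J$. The \emph{space of cells} is
\[
S=(Z_G\times I)\sqcup(Z_H\times J).
\]
It carries the product of $\nu$ with counting measure, and the relation $\calr_S$ pulled back from $\calr$. From now on $\caln=\caln(\calr_S)$. Let $C_n,D_n\in\Z\calr_S$ be the diagonal projections onto the $n$-cells over $Z_G$ and over $Z_H$.

Choose a lift $\tilde e$ of every cell $e$ to the universal cover. For $z\in Z_G$, the map
\[
\iota_z(g\tilde e)=(g^{-1}z,e)
\]
is a bijection from the cells of $EG$ to the cells over the orbit $Gz$. Changing $z$ within its orbit changes $\iota_z$ by a deck transformation. So the cellular differential of $EG$, transported by $\iota_z$, is a well-defined matrix $d^C\in\Z\calr_S$. We define $\iota_z$ for $z\in Z_H$ and the matrix $d^D$ in the same way, and put $d=d^C+d^D$.

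The moments of $d^C_n$ are $\nu(Z_G)$ times those of the differential of $EG$. Thus the Betti numbers of $C$ are $\nu(Z_G)$ times those of $G$, and similarly for $D$. Whenever the torsions are defined,
\begin{equation}\label{eq:scale}
\torsion(C)=\nu(Z_G)\,\torsion(G),\qquad\torsion(D)=\nu(Z_H)\,\torsion(H).
\end{equation}

\begin{lemma}\label{lem:mdc}
Suppose that $G$ satisfies MDC and the link is cobounded. Then $\det t\ge1$ for all $t\in\Z\calr_S$, with arbitrary finite sets $I$ and $J$. In particular, $H$ satisfies the determinant conjecture.
\end{lemma}

\begin{proof}
Let $\pi\colon S\to Z_G$ send $(z,e)$ to whichever of $z$ and $a(z)$ lies in $Z_G$. Its fibres have at most $m$ points for some $m$. Numbering them by a Borel linear order gives an injection $S\to Z_G\times\{1,\dots,m\}$, which preserves measure because $\calr$ does. Extension by zero now turns $t$ into an $m\times m$-matrix over $\Z(\calr|_{Z_G})$ with the same moments. Hence $\det t\ge1$.

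A matrix over $\Z H$ is transported by the maps $\iota_z$ to such a $t$, for suitable $J$. This multiplies $\ln\det$ by $\nu(Z_H)$.
\end{proof}

\begin{lemma}\label{lem:fill}
There are integral matrices $f$ and $k$ on $\calr_S$ with finitely supported columns such that $f$ has degree $0$ and exchanges $C$ and $D$, $k$ has degree $1$ and preserves $C$ and $D$, and
\begin{equation}\label{eq:homotopy}
df=fd,\qquad f^2-1=dk+kd.
\end{equation}
The columns of $f$ have bounded $\ell^1$-norms. If the link is cobounded, then $f,k\in\Z\calr_S$.
\end{lemma}

\begin{proof}
For every reduced integral cycle $\xi$ of the contractible complex $EG$ or $EH$, fix a chain $\sigma(\xi)$ with boundary $\xi$. Put $\sigma_z=\iota_z\sigma\iota_z^{-1}$. If $e$ is a vertex, let $f(z,e)=(a(z),v)$, where $v$ is a fixed vertex of the other classifying space. Define the remaining columns of $f$, and then all columns of $k$, by induction on $\dim e$:
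\[
f(z,e)=\sigma_{a(z)}\bigl(fd(z,e)\bigr),\qquad
k(z,e)=\sigma_z\bigl((f^2-1-kd)(z,e)\bigr).
\]
The chains being filled are reduced cycles, because $f$ sends vertices to vertices and \eqref{eq:homotopy} holds in lower degrees. So these formulas define Borel matrices satisfying~\eqref{eq:homotopy}.

For $b\in\{\id,a,a^2\}$, call an integral matrix $t$ \emph{$b$-local} if its entries are bounded and, for some finite $F\subset\Gamma$, every column $t(z,e)$ is supported over $Fb(z)$. Equivalently, the chains $\iota_{b(z)}^{-1}t(z,e)$ range over a finite set. Applying $\sigma_{b(z)}$ to the columns preserves this property. By Definition~\ref{def:link}(3), the product of a $b$-local and a $b'$-local matrix is $bb'$-local for $b,b'\in\{\id,a\}$. Since $d$ is $\id$-local, induction shows that $f$ is $a$-local. This bounds its columns.

If the link is cobounded, the $a^2$-local matrix $f^2$ is $\id$-local, and by induction so is $k$. The fibres of $a$ then have bounded size, so the rows of $f$ and $k$ are bounded too.
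\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $V=C_{\even}\oplus D_{\odd}$ and $W=C_{\odd}\oplus D_{\even}$.

\begin{proposition}\label{prop:key}
Suppose that $C$ and $D$ are weakly acyclic and that their differentials have positive determinants. Let $f\in\caln$ have degree $0$ and exchange $C$ and $D$, and let $k\in\caln$ have degree $1$ and preserve them. If
\[
df=fd\qquad\text{and}\qquad dkd=(f^2-1)d,
\]
then $d+f+k\colon V\to W$ is a weak isomorphism and \eqref{eq:key} holds.
\end{proposition}

\begin{proof}
Let $K_{n+1}=K^C_{n+1}\oplus K^D_{n+1}$ be the support of $d_{n+1}$, and let $B_n=B_n^C\oplus B_n^D$ be its range projection. Then $d\colon K_{n+1}\to B_n$ is a weak isomorphism, and $C_n\oplus D_n=B_n\oplus K_n$ by weak acyclicity. The hypotheses imply that $f$ maps $B_n$ into itself and that $dk=f^2-1$ on $B_n$.

Give $B_n$ and $K_{n+1}$ weight $n$. None of $d$, $f$ and $k$ lowers the weight, so $d+f+k\colon V\to W$ is block triangular. For even $n$, its diagonal block of weight $n$ is
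\[
T_n=\begin{pmatrix}d&f\\ \bar f&\bar k\end{pmatrix}\colon
K^D_{n+1}\oplus B^C_n\longrightarrow B^D_n\oplus K^C_{n+1},
\]
where a bar means that the map is followed by the projection to $K_{n+1}$. Since $d\bar f=df$ and $d\bar k=dk$, we have
\[
\begin{pmatrix}1&0\\ f&-d\end{pmatrix}
\begin{pmatrix}d&f\\ \bar f&\bar k\end{pmatrix}
=\begin{pmatrix}d&f\\ 0&1\end{pmatrix}\colon
K^D_{n+1}\oplus B^C_n\longrightarrow B^D_n\oplus B^C_n.
\]
By (D2), the two triangular matrices are weak isomorphisms with determinants $\det d^C_{n+1}$ and $\det d^D_{n+1}$. So $T_n$ is a weak isomorphism, and (D1) gives
\[
\ln\det T_n=\ln\det d^D_{n+1}-\ln\det d^C_{n+1}.
\]
For odd $n$ the roles of $C$ and $D$ are exchanged, which reverses the sign. Summing over $n$ and using (D2) gives~\eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a cobounded link of index $c$, and take $f,k\in\Z\calr_S$ from Lemma~\ref{lem:fill}. By Lemma~\ref{lem:mdc}, $H$ satisfies the determinant conjecture, and the differentials of $C$ and $D$ have positive determinants.

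Let $P\le D$ be the projection onto $\ker d^D\ominus\overline{\im d^D}$. The range of $fP$ consists of cycles of the weakly acyclic complex $C$, so it lies in $\overline{\im d}$. Hence so does the range of $f^2P$. Thus
\begin{equation}\label{eq:harmonic}
Pf^2P=0,\qquad Pd=dP=0.
\end{equation}
It follows that $P=P(f^2-dk-kd)P=0$. So $D$ is weakly acyclic, and the $L^2$-Betti numbers of $H$ vanish.

The matrix $W(d+f+k)V$ lies in $\Z\calr_S$. Proposition~\ref{prop:key} and Lemma~\ref{lem:mdc} therefore give $\torsion(D)-\torsion(C)\ge0$. With $C$ and $D$ exchanged, the matrix $V(d+f+k)W$ gives the opposite inequality. Now \eqref{eq:scale} and $\nu(Z_H)=c\,\nu(Z_G)$ yield $\torsion(G)=c\cdot\torsion(H)$.
\end{proof}

\section{Working directly with the coupling}\label{sec:general}

We now derive Theorem~\ref{thm:main} from Definition~\ref{def:ume} alone, without the theorem of Furman and Sauer.

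\begin{lemma}\label{lem:link}
A uniform coupling of index $c$ gives a link of index $c$. The link is cobounded if finitely many $G$-translates of $X$ cover $Y$ and finitely many $H$-translates of $Y$ cover $X$.
\end{lemma}

\begin{proof}
After multiplying $\Omega$, $X$ and $Y$ by the Bernoulli shift $[0,1]^\Gamma$, we may assume that $\Gamma$ acts freely. Let $Z_G=Y$, where $g\cdot y$ is the point of $Y$ in $Hgy$. Similarly let $Z_H=X$. On $Z=Z_G\sqcup Z_H$ take the measure $\mu$ and the relation of lying in the same $\Gamma$-orbit of $\Omega$. Let $a(y)$ be the point of $X$ in $Gy$, and $a(x)$ the point of $Y$ in $Hx$.

If $gy\in hY$, then $a(g\cdot y)=h^{-1}\cdot a(y)$. If $y\in gX$, then $a^2(y)=g^{-1}\cdot y$. These formulas and their counterparts on $X$ prove both claims.
\end{proof}

The covering condition in the lemma is called mutual coboundedness in~\cite{DKLT}. When it holds, as it does for uniform lattices in a common locally compact group, Section~\ref{sec:proof} applies unchanged. It is not automatic for given fundamental domains.

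\begin{example}
Let $G=H=\Z$ translate the first coordinate of $\Omega=\Z\times\N$, where the point $(m,n)$ has mass $2^{-n}$. The domains $X=\{(0,n)\mid n\in\N\}$ and $Y=\{(n,n)\mid n\in\N\}$ make $\Omega$ a uniform coupling, but neither is covered by finitely many translates of the other.
\end{example}

Here one could of course change $Y$. We show that no such change is necessary. Fix an arbitrary link, and assume that $G$ satisfies MDC.

\subsection{Unbounded matrices}
Let $\calu$ be the $*$-algebra of closed densely defined operators affiliated with $\caln$~\cite[Chapter~XVI]{MvN}. Each $x\in\calu$ has a partial inverse $x^+\in\calu$, which vanishes on $\ker x^*$ and for which $x^+x$ and $xx^+$ are the support and the range projection of $x$.

The elements with $\int\ln^+\lambda\,dm_x(\lambda)<\infty$ form a $*$-subalgebra $\call$. On it the determinant is defined as before and satisfies (D1) and (D2) \cite[Section~2]{HS}. If $x\in\call$ and $\det x>0$, then $x^+\in\call$. Proposition~\ref{prop:key} and equation~\eqref{eq:harmonic} hold for $f,k\in\call$, with the same proofs. The statements about kernels and ranges made there are identities in $\calu$, obtained by multiplying by $d^+$. For instance, $fd=df$ gives $f\,dd^+=d\,fd^+$, so $f$ maps each $B_n$ into itself.

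A matrix $t$ with finitely supported rows and columns is closable on each $\ell^2(O)$, and the closures define an element of $\calu$. This respects sums, products and adjoints, since an element of $\calu$ has no proper extension in $\calu$. Let $\Lambda$ be the $*$-ring of integral matrices of this kind that lie in $\call$.

Every integral matrix $t$ whose columns have bounded $\ell^1$-norms belongs to $\Lambda$. Indeed, by invariance of the measure the $\ell^1$-norms of its rows have finite integral, so almost all rows are finitely supported. Moreover, $\tr(t^*t)=\int_S\|t(s)\|_2^2\,d\nu(s)$ is finite.

\begin{lemma}\label{lem:mdc2}
For arbitrary finite sets $I$ and $J$, every $t\in\Lambda$ has $\det t\ge1$.
\end{lemma}

\begin{proof}
By invariance of the measure, the size of the fibres of the map $\pi$ in Lemma~\ref{lem:mdc} has finite integral. Let $p_m$ be the diagonal projection onto the cells whose $\pi$-fibre has at most $m$ points and whose row and column in $t$ have $\ell^1$-norm at most $m$. Then $p_m$ increases to $1$. The proof of Lemma~\ref{lem:mdc} applies to $t_m=p_mtp_m$ and gives $\det t_m\ge1$.

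The generalized singular values $\lambda_u(\cdot)$, $u>0$, do not increase under compression \cite[Lemma~2.5]{FK}. Hence
\[
0\le\ln\det t_m=\int_0^{\rk t_m}\ln\lambda_u(t_m)\,du\le\int_0^{\rk t_m}\ln\lambda_u(t)\,du.
\]
As $\rk t-2\tr(1-p_m)\le\rk t_m\le\rk t$, the right side tends to $\ln\det t$.
\end{proof}

\subsection{Cutting off the homotopy}
Lemma~\ref{lem:fill} gives $f\in\Lambda$, but no control over the size of $k$. Determinants are not continuous under cut-offs \cite[Section~5]{LSW}, so we cut off $k$ and then correct the error exactly. The correction has a denominator of small rank. We clear it by the familiar device of writing a rational expression as a Schur complement.

\begin{proof}[Proof of Theorem~\ref{thm:main} from an arbitrary link]
As before, Lemma~\ref{lem:mdc2} shows that $H$ satisfies the determinant conjecture and that all differentials have positive determinants.

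For $j\in\N$, let $k_j\in\Lambda$ be obtained from $k$ by replacing all columns of $\ell^1$-norm greater than $j$ by zero. Put
\[
\eps=f^2-1-dk_j-k_jd\in\Lambda,
\]
and let $q$ be the diagonal projection onto the cells at which $\eps$ has a non-zero column. Then $\eps=\eps q$ and $d\eps=\eps d$. By \eqref{eq:homotopy}, any given column of $\eps$ vanishes for large $j$, so $\tr q\to0$ as $j\to\infty$.

Equation~\eqref{eq:harmonic} gives $P=-P\eps qP$. Thus $\tr P\le\tr q$ for every $j$, and $D$ is weakly acyclic.

Let $r=qd\in\Z\calr_S$. Since $\det r\ge1$, we have $r^+\in\call$. From $\eps=\eps q$ and $r^+=r^+q$ we get
\[
d\,\eps r^+d=\eps\,qd\,r^+qd=\eps rr^+r=\eps r=\eps d.
\]
Hence $\tilde k=k_j+\eps r^+$ satisfies $d\tilde kd=(f^2-1)d$. From now on restrict $r$ to a map $W\to V$ and $\eps$ to a map $W\to W$, and put $A=W(d+f+k_j)V$. By Proposition~\ref{prop:key}, applied to $f$ and $\tilde k$, the map $A+\eps r^+\colon V\to W$ is a weak isomorphism with
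\[
\ln\det(A+\eps r^+)=\torsion(D)-\torsion(C).
\]

Put $p=rr^+$ and $p'=r^+r$, and consider
\[
M=\begin{pmatrix}r^*rr^*&r^*\\-\eps r^*&A\end{pmatrix}
=\begin{pmatrix}r^*&0\\-\eps r^+&1\end{pmatrix}
\begin{pmatrix}rr^*&p\\0&A+\eps r^+\end{pmatrix}.
\]
By (D2), the factors on the right are weak isomorphisms $p\oplus V\to p\oplus W\to p'\oplus W$. So $\det M=(\det r)^3\det(A+\eps r^+)$. On the other hand, the entries of $M$ lie in $\Lambda$. Lemma~\ref{lem:mdc2}, applied to two copies of $S$, gives $\det M\ge1$. Since $\rk r\le\tr q$ and $\|r\|\le\|d\|$, we conclude that
\[
\torsion(D)-\torsion(C)\ge-3\ln\det r\ge-3\tr(q)\ln^+\|d\|.
\]
Letting $j\to\infty$ gives $\torsion(D)\ge\torsion(C)$. Exchanging $V$ and $W$ gives the opposite inequality, and \eqref{eq:scale} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Coh} M.~M.~Cohen, \emph{A course in simple-homotopy theory}, Graduate Texts in Mathematics 10, Springer, 1973.

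\bibitem{DKLT} T.~Delabie, J.~Koivisto, F.~Le Ma\^itre and R.~Tessera, \emph{On the stability of hyperbolicity under quantitative measure equivalence}, arXiv:2411.10250.

\bibitem{FK} T.~Fack and H.~Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem{FM} J.~Feldman and C.~C.~Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras. II}, Trans. Amer. Math. Soc. \textbf{234} (1977), 325--359.

\bibitem{Fur} A.~Furman, \emph{Orbit equivalence rigidity}, Ann. of Math. (2) \textbf{150} (1999), 1083--1108.

\bibitem{Gab} D.~Gaboriau, \emph{Invariants $\ell^2$ de relations d'\'equivalence et de groupes}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{95} (2002), 93--150.

\bibitem{Gro} M.~Gromov, \emph{Asymptotic invariants of infinite groups}, London Math. Soc. Lecture Note Ser. 182, Cambridge Univ. Press, 1993.

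\bibitem{HS} U.~Haagerup and H.~Schultz, \emph{Brown measures of unbounded operators affiliated with a finite von Neumann algebra}, Math. Scand. \textbf{100} (2007), 209--263; arXiv:math/0605251.

\bibitem{KKL} D.~Kirstein, C.~Kremer and W.~L\"uck, \emph{Some problems and conjectures about $L^2$-invariants}, arXiv:2311.17830.

\bibitem{Luc} W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem{LSW} W.~L\"uck, R.~Sauer and C.~Wegner, \emph{$L^2$-torsion, the measure-theoretic determinant conjecture, and uniform measure equivalence}, J. Topol. Anal. \textbf{2} (2010), 145--171; arXiv:0903.2925.

\bibitem{MvN} F.~J.~Murray and J.~von Neumann, \emph{On rings of operators}, Ann. of Math. (2) \textbf{37} (1936), 116--229.

\bibitem{OAI} OpenAI, \emph{A counterexample to the group-ring determinant conjecture}, preprint, September 2026, \texttt{github.com/openai/math}.

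\bibitem{Ran} A.~Ranicki, \emph{The algebraic theory of torsion. I. Foundations}, Lecture Notes in Math. 1126, Springer, 1985, 199--237.

\bibitem{Sau} R.~Sauer, \emph{$L^2$-invariants of groups and discrete measured groupoids}, dissertation, Universit\"at M\"unster.

\bibitem{Sch} T.~Schick, \emph{$L^2$-determinant class and approximation of $L^2$-Betti numbers}, Trans. Amer. Math. Soc. \textbf{353} (2001), 3247--3265.

\bibitem{Sha} Y.~Shalom, \emph{Harmonic analysis, cohomology, and the large-scale geometry of amenable groups}, Acta Math. \textbf{192} (2004), 119--185.

\bibitem{Weg} C.~Wegner, \emph{$L^2$-torsion and bounded measure equivalence of groups}, arXiv:0810.1466.

\end{thebibliography}

\end{document}
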